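# Trace invariants and global Fenchel–Nielsen coordinates for quaternionic hyperbolic pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge2$ and $d=\dim \mathrm{Sp}(n,1)$. We show that the real traces of $2d+1$ fixed words determine every irreducible pair in $\mathrm{Sp}(n,1)$ up to conjugacy. The factor $2$ cannot be lowered, even if arbitrary continuous invariants are allowed. For $\mathrm{Sp}(2,1)$, where $d=21$, we show that $43$ traces suffice and that at least $27$ invariants are necessary. We determine when traces fail to classify reducible hyperbolic pairs. We also give global coordinates, with exact ranges, for hyperbolic pairs, pairs of pants and closed surfaces.

## 1. Introduction

Throughout, $n\ge 2$ and
$$J=\begin{pmatrix}0&0&1\\0&I_{n-1}&0\\1&0&0\end{pmatrix},\qquad G=\mathrm{Sp}(n,1)=\{g:g^*Jg=J\},\qquad d=\dim G=(n+1)(2n+3).$$
The *real trace* is $\operatorname{tr}g=\operatorname{Re}\sum g_{ii}$. We identify a pair $(A,B)\in G^2$ with a representation $\rho$ of the free group $F_2$.

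An element is *hyperbolic* if it translates a geodesic of $\mathbf H^n_{\mathbb H}$ by a positive distance. It is *loxodromic* if, in addition, it has no real eigenvalue. A *hyperbolic pair* consists of two hyperbolic elements with no common boundary fixed point. It is *totally loxodromic* if both elements are loxodromic. A pair is *irreducible* if it fixes no point of $\overline{\mathbf H^n_{\mathbb H}}$ and preserves no proper totally geodesic subspace.

### Previous results

Gongopadhyay and Kalane [GK1] classified totally loxodromic pairs in $\mathrm{Sp}(2,1)$. They used characteristic polynomials, cross ratios, angular invariants and four non-numerical "projective points", with $21$ degrees of freedom in total. They raised three problems:

1. Classify hyperbolic pairs by real traces of words. For irreducible pairs in the $8$-dimensional group $\mathrm{SU}(2,1)$, nine real trace parameters suffice, by work of Lawton and Will; see [Par].
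2. Describe the three-fold symmetry of a pair of pants in coordinates.
3. Describe globally the surface group representations obtained by gluing pants.

They later extended the classification to $\mathrm{Sp}(n,1)$, still with non-numerical invariants, and obtained local surface group parameters for $n=3$ [GK2, GK3]. For $\mathrm{SL}(2,\mathbb H)$, Gongopadhyay, Kalane and Mukherjee [GKM] recently found generic local trace coordinates and a local Fenchel–Nielsen decomposition.

Procesi's theorem [Pr] implies that finitely many traces determine the character of a pair. General invariant theory gives $2d+1$ separating polynomials in those traces [DK], but these need not be traces of single words. Lower bounds for polynomial separating sets of complex matrix invariants are studied in [E].

### New results

**Theorem 1.**

(a) *There are words $\gamma_1,\dots,\gamma_{2d+1}\in F_2$ with the following property. If $\rho$ is an irreducible pair, $\rho'$ is any pair, and $\operatorname{tr}\rho(\gamma_k)=\operatorname{tr}\rho'(\gamma_k)$ for all $k$, then $\rho$ and $\rho'$ are conjugate in $G$. For irreducible $\rho$ outside a proper algebraic subset of $G^2$, the first $d+1$ words suffice.*

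(b) *Two hyperbolic pairs with the same real trace on every word are either conjugate, or preserve quaternionic lines and are mirror images (defined in §2). There are totally loxodromic pairs that are not conjugate to their mirror images.*

Let $\mathcal M_n$ be the space of conjugacy classes of irreducible totally loxodromic pairs. Let $\nu(n)$ be the least $N$ for which there is a continuous injection $\mathcal M_n\to\mathbb R^N$. Theorem 1 gives $\nu(n)\le 2d+1$. Write $\alpha(r)$ for the number of ones in the binary expansion of $r$.

**Theorem 2.**

(a) *With $r=n(n+3)/2$, we have $\nu(n)\ge d+2r-2\alpha(r)$. In particular, $\nu(2)\ge27$.*

(b) *If $n+1=p(2p+1)$, where $p\ge2$ is a power of two, then*
$$\nu(n)\ \ge\ d+2p(p-1)(4p^2-4p-1)\ =\ 2d-O(d^{3/4}).$$
*Hence $\limsup_{n\to\infty}\nu(n)/d=2$.*

Thus in $\mathrm{Sp}(2,1)$, $22$ traces determine a generic pair and $43$ determine every irreducible pair. No $26$ continuous real invariants separate even the irreducible totally loxodromic pairs. So the count "dimension plus one" from $\mathrm{SU}(2,1)$ holds generically but fails globally. The proof of Theorem 1(a) does not list the words, and we do not determine $\nu(2)$ exactly.

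The third theorem is explicit. It holds for $G=\mathrm U(n,1;\mathbb F)$ with $\mathbb F=\mathbb R$, $\mathbb C$ or $\mathbb H$. Put $a_t=\operatorname{diag}(e^t,I,e^{-t})$. Let $M$ be the compact group of matrices $(\lambda,U):=\operatorname{diag}(\lambda,U,\lambda)$ with $|\lambda|=1$ and $U^*U=I$. It acts on itself by conjugation, and on the sphere
$$S=\{(x,q)\in\mathbb F^{n-1}\times\mathbb F:\ |q|=1,\ 2\operatorname{Re}q=|x|^2\}$$
by $(\lambda,U)(x,q)=(Ux\bar\lambda,\lambda q\bar\lambda)$. Define equivariant maps $\sigma:S\to S$ and $\mu:S\to M$ by
$$\sigma(x,q)=(xq,q),\qquad \mu(x,q)=(-q,\ I-x\bar qx^*).$$
For $\mathrm{Sp}(2,1)$ we have $M=\mathrm{Sp}(1)^2$ and $S\cong S^6$.

Call $(A_1,A_2,A_3)$ *admissible* if $A_1A_2A_3=1$ and the $A_i$ are hyperbolic with distinct attracting fixed points. Distinctness is automatic if there is no common fixed point.

Fix a pants decomposition of a closed oriented surface $\Sigma_g$, $g\geq2$. Call a representation of $\pi_1\Sigma_g$ *admissible* if the positively oriented boundary loops of each pair of pants give an admissible triple. This includes all the "geometric" representations of [GK1].

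**Theorem 3.** *The following spaces of $G$-conjugacy classes are homeomorphic to the stated spaces.*

(a) *Hyperbolic pairs $(A_1,A_2)$:*
$$\mathbb R_{>0}^2\times\{(m_1,m_2,t,s,s')\in M^2\times\mathbb R\times S\times S:\ (t,s')\ne(0,s)\}/M.$$

(b) *Admissible triples:*
$$\mathbb R_{>0}^3\times\{(m_1,m_2,m_3,s,s')\in M^3\times S\times S:\ \mu(s')m_1m_2m_3=\mu(s)\}/M.$$
*In* (a) *and* (b), *$A_i$ is conjugate to $a_{\ell_i}m_i$, where the $\ell_i$ are the coordinates on the first factor. The symmetry $(A_1,A_2,A_3)\mapsto(A_2,A_3,A_1)$ permutes the $\ell_i$ cyclically and sends*
$$(m_1,m_2,m_3,s,s')\mapsto\big(m_2,\ m_3,\ \mu(s)^{-1}m_1\mu(s),\ \sigma s,\ m_1^{-1}\sigma s'\big).$$

(c) *Admissible representations of $\pi_1\Sigma_g$: the product $\mathbb R_{>0}^{3g-3}\times\mathbb R^{3g-3}\times K_g$, where $K_g$ is the compact space*
$$K_g=\Big\{b_i,c_i\in M,\ s_j\in S:\ \prod_{i=1}^g[b_i,c_i]\prod_{j=1}^{4g-4}\mu(s_j)=1\Big\}\Big/M.$$

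So the space in (c) is Teichmüller space times an explicit compact space.

The proof uses ideal triangles, following Fock–Goncharov [FG] and Marché–Will [MW]. Framed representations of punctured surfaces into general semisimple groups were parametrized in this way in [GRW]. What we add is the explicit solution for the boundary holonomies, the symmetry formula, and the splitting for closed surfaces.

### Standard facts

Every totally geodesic subspace of $\mathbf H^n_{\mathbb H}$ is congruent to some $\mathbf H^k_{\mathbb F}$ with $k\le n$, or to $\mathbf H^3_{\mathbb R}\subset\mathbf H^1_{\mathbb H}$. The stabilizer of $\mathbf H^n_{\mathbb C}$ has identity component $\mathrm U(n,1)$. See [CG] for both statements.

An irreducible pair is Zariski dense. Indeed, its real Zariski closure is reductive, since a nontrivial unipotent radical would have a unique boundary fixed point. By [Mo], the closure is stable under a Cartan involution, and so has a totally geodesic orbit. This orbit must be the whole space, which forces the closure to be $G$.

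In §§2–4, $G=\mathrm{Sp}(n,1)$.

## 2. What the real character determines

Suppose $\rho$ preserves a subspace $V_0\subset V=\mathbb H^{n,1}$ of signature $(1,1)$. Choose a linear automorphism $D$ of $V_0$ that negates the form, and extend it by the identity on $V_0^\perp$. Then $D\rho D^{-1}$ is a pair in $G$ with the same real traces as $\rho$. We call it and its conjugates the *mirror images* of $\rho$.

**Proposition 4.** *Suppose that neither $\rho$ nor $\rho'$ fixes a boundary point, that $\rho$ is unbounded, and that $\operatorname{tr}\rho=\operatorname{tr}\rho'$. Then $\rho'$ is conjugate to $\rho$ or is a mirror image of it.*

*Proof.* Every invariant subspace is nondegenerate, since otherwise its radical would be an invariant null line. So $V$ is an orthogonal sum of simple $\rho$-modules. Exactly one summand $V_0$ is not positive definite. It is the only unbounded summand, and it has signature $(k,1)$ with $k\ge1$. Put $V_1=V_0^\perp$, and define $V_0',V_1'$ likewise for $\rho'$.

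For $q\in\mathbb H$, the real-linear map $v\mapsto\rho(\gamma)vq$ has trace $4\operatorname{tr}\rho(\gamma)\operatorname{Re}q$. The two semisimple $\mathbb R[F_2]\otimes\mathbb H^{\rm op}$-modules therefore have the same character, and are isomorphic. Comparing unbounded summands gives $\mathbb H$-linear intertwining isomorphisms $\varphi_i:V_i\to V_i'$.

Write $\langle\varphi_iv,\varphi_iv'\rangle=\langle v,C_iv'\rangle$. The operator $C_i$ is self-adjoint and commutes with $\rho$. If $C_i=R^2$ with $R\in\mathbb R[C_i]$, then $\varphi_iR^{-1}$ is an isometric intertwiner.

Such a root exists for $C_1$, which is positive. By Schur's lemma, $\mathbb R[C_0]$ is $\mathbb R$ or $\mathbb C$. So a root exists for $C_0$ unless $C_0$ is a negative real scalar. In that case a multiple of $\varphi_0$ negates the form. This forces $k=1$, and $\rho'$ is a mirror image of $\rho$. ∎

*Proof of Theorem 1(b).* Only the example remains. Let $\rho$ be the sum of a Zariski dense loxodromic pair in $\mathrm{Sp}(1,1)$ and a pair in $\mathrm{Sp}(n-1)$ without real eigenvalues. An element of $G$ conjugating $\rho$ to $D\rho D^{-1}$ must preserve $V_0$. The commutant of $\rho|_{V_0}$ is $\mathbb R$, so this element restricts to a real multiple of $D$ on $V_0$. No such multiple is an isometry. ∎

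## 3. Proof of Theorem 1(a)

Let $\mathbf G=\mathrm{Sp}(2n+2,\mathbb C)$ be the complexification of $G$. The function $\operatorname{tr}$ extends to $\mathbf G$ as half the usual trace. Call a representation $F_2\to\mathbf G$ *dense* if its image is Zariski dense. A *twist* of $\rho$ is a representation $\varepsilon\rho$, where $\varepsilon:F_2\to\{\pm1\}$ is a character, possibly trivial.

**Lemma 5.** *Consider finitely many representations $\rho_i,\rho_i',\tau_j:F_2\to\mathbf G$. Suppose the $\rho_i$ and $\tau_j$ are dense, and $\rho_i'$ is not conjugate to a twist of $\rho_i$. Then every class in $H_1(F_2;\mathbb Z/2)$ contains a word $\gamma$ such that*
$$\operatorname{tr}\rho_i(\gamma)-\operatorname{tr}\rho_i'(\gamma)\ne0\quad\text{and}\quad\operatorname{tr}\tau_j(\gamma)\neq0\qquad\text{for all }i,j.$$

*Proof.* Map $F_2$ to the product of $H_1(F_2;\mathbb Z/2)$ and one copy of $\mathbf G$ for each representation. Let $H$ be the Zariski closure of the image, and let $C$ be a component of $H$ lying over the given class. Then $C$ is irreducible, and the image of $F_2$ meets it in a dense subset. So it suffices to show that none of the displayed functions vanishes identically on $C$.

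Since $\mathbf G$ is connected, $C$ surjects onto the factor belonging to any dense representation. This settles the $\tau_j$.

Let $K\subset\mathbf G\times\mathbf G$ be the projection of $H$ belonging to $(\rho_i,\rho_i')$. It surjects onto the first factor, so $K\cap(\mathbf G\times1)$ is normal in $\mathbf G\times1$.

Suppose this intersection is $\mathbf G\times1$. The image of $C$ is a component of $K$, so it is stable under $\mathbf G\times 1$. The difference of traces is therefore nonconstant on it.

Otherwise the intersection is central. Then the second projection of $K$ has dimension $\dim K\ge d$. Hence this projection is onto, $\dim K=d$, and $K\cap(1\times\mathbf G)$ is central too. Thus $K$ induces the graph of an algebraic automorphism of $\mathbf G/\{\pm1\}$. All such automorphisms are inner. So after conjugation $\rho_i'(\gamma)=\pm\rho_i(\gamma)$ for all $\gamma$, contrary to the hypothesis. ∎

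The affine quotient $\mathcal X=\mathbf G^2/\!/\mathbf G$ has dimension $d$, and traces of words are regular functions on it. We choose the words $\gamma_k$ inductively, cycling through the three nonzero classes of $H_1(F_2;\mathbb Z/2)$. Given $\gamma_1,\dots,\gamma_k$, define the following sets.

- $D_k\subset\mathcal X^2$ consists of the points $([\rho],[\rho'])$ such that $\rho$ is dense, $\rho'$ is not conjugate to a twist of $\rho$, and their traces agree on $\gamma_1,\dots,\gamma_k$.
- For $\varepsilon\ne1$, the set $E_k^\varepsilon\subset\mathcal X$ consists of the points $[\rho]$ such that $\rho$ is dense and $\operatorname{tr}\rho(\gamma_j)=0$ whenever $j\le k$ and $\varepsilon(\gamma_j)=-1$.

For each of these four sets, choose one of its points in every irreducible component of its Zariski closure. Apply Lemma 5 to all the chosen points to obtain $\gamma_{k+1}$. Each new equation then cuts every component properly. By induction,
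$$\dim\overline{D_k}\le2d-k,\qquad \dim\overline{E^\varepsilon_k}\le d-\#\{j\le k:\varepsilon(\gamma_j)=-1\},$$
where negative dimension means that the set is empty.

Each $\varepsilon\ne1$ equals $-1$ on two of the three nonzero classes. Also $2\lfloor(2d+1)/3\rfloor\ge d+1$, since $d\ge21$. So all four sets are empty when $k=2d+1$.

Now let $\rho,\rho'$ be as in the theorem. Since $D_{2d+1}$ is empty, $\rho'$ is $\mathbf G$-conjugate to some $\varepsilon\rho$. If $\varepsilon\neq1$, equality of the traces would put $[\rho]$ in $E^\varepsilon_{2d+1}$. So $\varepsilon=1$. Both pairs are then dense and have the same character. They preserve no proper subspace of $V$, so Proposition 4 shows that they are conjugate in $G$.

For $k=d+1$, the first projection of $D_k$ and the sets $E_k^\varepsilon$ lie in a proper closed subset of $\mathcal X$. Its preimage does not contain $G^2$, which is Zariski dense in $\mathbf G^2$. For $\rho$ outside this preimage, the same argument applies with $d+1$ words. ∎

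## 4. Proof of Theorem 2

Near certain reducible pairs we find subsets $B\times\mathbb R^j$ of $\mathcal M_n$, with $B$ a closed manifold. We then show that these subsets do not inject into small Euclidean spaces. Non-embedding results were used similarly in quantum tomography in [HMW]. Our $K$-theory argument adapts the classical method of [At] to continuous injections.

### 4.1. A local model

**Lemma 6.** *Let $\rho_0$ be a totally loxodromic pair that preserves a subspace $Y_0$ and acts irreducibly on it. Assume that either*

1. *$Y_0=\mathbf H^n_{\mathbb C}$ and $\rho_0$ takes values in $\mathrm U(n,1)$, or*
2. *$Y_0=\mathbf H^k_{\mathbb H}$ with $k\ge2$.*

*Let $Z$ be the centralizer of $\rho_0$, and let $\mathfrak g,\mathfrak z$ be the Lie algebras of $G,Z$. Let $W^\circ\subset\mathfrak g\oplus\mathfrak z$ be the set of vectors whose stabilizer in $Z$ is $\{\pm1\}$. Then $W^\circ/Z$ injects continuously into $\mathcal M_n$.*

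*Proof.* Totally loxodromic pairs form an open subset of $G^2$. The group $G$ acts properly on this subset, because it acts properly on triples of distinct boundary points. In particular, $Z$ is compact.

As $Z$-modules, the tangent space of $G^2$ at $\rho_0$ is $\mathfrak g\oplus\mathfrak g$, and the tangent space of the orbit is $\mathfrak g/\mathfrak z$. So the normal space is $\mathfrak g\oplus\mathfrak z$. The slice theorem [Pal] identifies a small ball in this space, modulo $Z$, with a neighbourhood of $[\rho_0]$. Stabilizers correspond to centralizers. The whole normal space shrinks equivariantly into any such ball. It therefore suffices to prove that *every pair near $\rho_0$ with centralizer $\{\pm1\}$ is irreducible*.

Suppose that $\rho_i\to\rho_0$ are counterexamples. For large $i$ they are hyperbolic pairs, so they have no fixed point. Hence each preserves a proper totally geodesic subspace $Y_i$. This subspace contains the axis of the first generator, and these axes converge.

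There are finitely many congruence classes of totally geodesic subspaces, and each subspace is homogeneous under its stabilizer. After passing to a subsequence, we may therefore write $Y_i=g_iY$ with $g_i\to1$. The pairs $g_i^{-1}\rho_ig_i$ preserve $Y$ and converge to $\rho_0$, so $\rho_0$ preserves $Y$.

The intersection $Y\cap Y_0$ is $\rho_0$-invariant. It is nonempty, since it contains the axis of the first generator. Thus $Y\supset Y_0$. We now use the classification of totally geodesic subspaces.

In case 1, $Y=\mathbf H^n_{\mathbb C}$. For large $i$, the pair $g_i^{-1}\rho_ig_i$ then lies in $\mathrm U(n,1)$, and so is centralized by a circle.

In case 2, $Y$ is a proper quaternionic subspace. The reflection in its linear span is a noncentral element centralizing $g_i^{-1}\rho_ig_i$.

Both conclusions contradict the choice of $\rho_i$. ∎

To choose $\rho_0$ below, we use two standard facts. Irreducible pairs are dense in $\mathrm U(n,1)^2$ and in $\mathrm{Sp}(k,1)^2$. Pairs generating dense subgroups are dense in $\mathrm{Sp}(t)^2$.

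### 4.2. Two obstructions

Let $B$ be a closed smooth manifold and let $f:B\times\mathbb R^j\to\mathbb R^N$ be a continuous injection. Put $E=TB\oplus\mathbb R^j$. For small $\delta>0$, define a map on the unit disc bundle $D(E)$ by
$$F(b;v,u)=f(\exp_b\delta v,\,u)-f(\exp_b(-\delta v),\,-u).$$
It is odd on each fibre and nowhere zero on the sphere bundle $S(E)$.

Write $\bar w=w^{-1}$ for the total dual Stiefel–Whitney class.

**Lemma 7.** *If $\bar w_k(B)\ne0$, then $N\ge\dim B+j+k$.*

*Proof.* The map $F$ induces a map $P(E)\to\mathbb{RP}^{N-1}$ that pulls the tautological line bundle back to the tautological line bundle. So the first Stiefel–Whitney class $\xi$ of the latter satisfies $\xi^N=0$. But the fibre integral of $\xi^{\operatorname{rank}E-1+k}$ is $\bar w_k(E)\ne0$. ∎

**Lemma 8.** *If $B=\mathbb{CP}^r$, then $N\ge j+4r-2\alpha(r)$.*

*Proof.* Suppose not. We may increase $N$, and we may multiply source and target by the same Euclidean space. So we can assume that
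$$j=2b\ge2,\qquad N=2c-1,\qquad c=b+2r-\alpha(r).$$
Then $E=T\mathbb{CP}^r\oplus\mathbb C^b$ is a complex bundle. Let $\mathbb Z/2$ act by $-1$ on its fibres and on $\mathbb C^c$. Composing $F$ with $\mathbb R^N\subset\mathbb C^c$ gives an equivariant map
$$\Phi:(D(E),S(E))\to(\mathbb C^c,\mathbb C^c\setminus0).$$

We have $K(\mathbb{CP}^r)=\mathbb Z[y]/(y^{r+1})$, where $1+y$ is the hyperplane bundle. Also $K_{\mathbb Z/2}(\mathbb{CP}^r)=K(\mathbb{CP}^r)[\eta]/(\eta^2-1)$, where $\eta$ is the sign representation. By the equivariant Thom isomorphism [Se], the Thom classes satisfy
$$\Phi^*U_{\mathbb C^c}=zU_E\qquad\text{for some }z\in K_{\mathbb Z/2}(\mathbb{CP}^r).$$

Forget the group action for a moment. Translation in the real direction orthogonal to $\mathbb R^N$ deforms $\Phi$, as a map of pairs, into $\mathbb C^c\setminus0$. Hence $z$ vanishes at $\eta=1$. So $z=z_0(1-\eta)$ with $z_0\in K(\mathbb{CP}^r)$.

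Restricting the equivariant identity to the zero section gives
$$(1-\eta)^c=z_0(1-\eta)\sum_i(-\eta)^i\Lambda^iE.$$
In $K$-theory, $E=(r+1)(1+y)+(b-1)$. Therefore $\sum_i\Lambda^iE=2^{b-1}(2+y)^{r+1}$. Setting $\eta=-1$ gives
$$z_0=2^{c-b}(2+y)^{-r-1}\quad\text{in }\mathbb Q[y]/(y^{r+1}).$$
The coefficient of $y^r$ is $\pm2^{c-b-2r-1}\binom{2r}{r}$. The $2$-adic valuation of $\binom{2r}r$ is $\alpha(r)$, so this coefficient has valuation $-1$. This contradicts the integrality of $z_0$. ∎

### 4.3. Proof of Theorem 2(a)

Choose $\rho_0$ as in case 1 of Lemma 6, with one generator having nonreal complex trace. It acts irreducibly on $\mathbb C^{n+1}$ and is not isomorphic to its complex conjugate. Hence its commutant in $M_{n+1}(\mathbb H)=M_{n+1}(\mathbb C)\oplus M_{n+1}(\mathbb C)\mathbf j$ is $\mathbb C$. So $Z=\mathrm U(1)$.

An element $\lambda\in Z$ acts trivially on $\mathfrak u(n,1)$, and by $\lambda^2$ on $\mathfrak g\cap M_{n+1}(\mathbb C)\mathbf j$. The latter space has real dimension $d-(n+1)^2=2(r+1)$. Thus
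$$\mathfrak g\oplus\mathfrak z=\mathbb R^{(n+1)^2+1}\oplus\mathbb C^{r+1},\qquad W^\circ/Z\cong\mathbb{CP}^r\times\mathbb R^{d-2r}.$$
Lemmas 6 and 8 give $\nu(n)\ge d+2r-2\alpha(r)$. For $n=2$ we have $r=5$, and the bound is $21+10-4=27$. ∎

### 4.4. Proof of Theorem 2(b)

Let $\kappa(B)$ be the largest $k$ with $\bar w_k(B)\ne0$. By the Künneth formula, $\kappa$ is additive on products.

**Lemma 9.** *Let $V\to B$ be a real bundle of rank $h$ over a closed manifold. Suppose $Q$ is a power of two with $\dim P(V)<Q<2h$. Then $\kappa(P(V))=\kappa(B)+Q-h$.*

*Proof.* Let $\mathcal L$ be the tautological line bundle and let $\xi=w_1(\mathcal L)$. Stably, $TP(V)=TB\oplus(\mathcal L\otimes V)$. Moreover,
$$w(\mathcal L\otimes V)=\sum_iw_i(V)(1+\xi)^{h-i}.$$
Since $(1+\xi)^Q=1+\xi^Q=1$, it follows that
$$\bar w(P(V))=\bar w(B)\sum_{i\le\dim B}\bar w_i(V)(1+\xi)^{Q-h-i}.$$
All the exponents are nonnegative, because $\dim B\le Q-h$. So the sum has no terms of degree above $Q-h$. Its component in that degree is a monic polynomial in $\xi$ of degree $Q-h<h$. By Leray–Hirsch, its product with $\bar w_{\kappa(B)}(B)$ is nonzero. ∎

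Put $t=2p+1$, so that $n+1=pt$. Choose a totally loxodromic pair $\rho_0$ in $\mathrm{Sp}(t-1,1)\times\mathrm{Sp}(t)^{p-1}$. We require it to be irreducible in the first factor and to have dense image in each other factor. We also require the $p$ summands to have distinct characters. Then case 2 of Lemma 6 applies, with $Z=\{\pm1\}^p$.

The $Z$-module $\mathfrak g$ is the sum of a trivial module and the off-diagonal blocks $W_{ij}$, $i<j$. Each block has dimension $4t^2$, and $Z$ acts on it by the product of the $i$th and $j$th signs.

Repeatedly bisect $\{1,\dots,p\}$ into intervals. For such an interval $I$, with halves $I'$ and $I''$, put
$$W_I=\bigoplus_{i\in I',\,j\in I''}W_{ij},\qquad \Pi_I=\Pi_{I'}\times\Pi_{I''}\times S(W_I),\qquad B_I=\Pi_I/\{\pm1\}^I.$$
Here $\Pi_I$ is a point when $|I|=1$. By induction, the stabilizer of every point of $\Pi_I$ consists of the two constant sign vectors. So $B_I$ is a closed manifold.

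Divide $\Pi_{I'}\times\Pi_{I''}\times W_I$ by the sign vectors that equal $+1$ at the first index of each half. The result is a vector bundle over $B_{I'}\times B_{I''}$ of rank $h=t^2|I|^2$. Its projectivization is $B_I$.

Take $Q=8p^2|I|^2$. This is a power of two, and $Q<2h$. Since $t^2(p-1)=4p^3-3p-1<4p^3$, we also have
$$\dim B_I<4t^2\binom{|I|}2\le2t^2|I|^2\Big(1-\frac1p\Big)<Q.$$
Lemma 9 therefore gives
$$\kappa(B_I)=\kappa(B_{I'})+\kappa(B_{I''})+(4p^2-4p-1)|I|^2.$$
Each pair $i<j$ is separated by exactly one bisection, so $\sum_{|I|\ge2}|I|^2/4=\binom p2$. For $B=B_{\{1,\dots,p\}}$ we obtain
$$\kappa(B)=2p(p-1)(4p^2-4p-1).$$

The vectors of $\mathfrak g$ whose $W_I$-components are all nonzero lie in $W^\circ$. Their quotient by $Z$ is $B\times\mathbb R^{d-\dim B}$. Lemmas 6 and 7 give $\nu(n)\ge d+\kappa(B)$. Finally, both $d$ and $\kappa(B)$ equal $8p^4+O(p^3)$. ∎

## 5. Proof of Theorem 3

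Now $G=\mathrm U(n,1;\mathbb F)$.

### 5.1. Normal forms

Let $\infty$ and $o$ be the first and last coordinate lines. Their joint stabilizer is $L=\{a_t\}\times M$. The element $J\in G$ exchanges them, commutes with $M$, and satisfies $Ja_tJ=a_{-t}$. The matrices
$$u(x,q)=\begin{pmatrix}1&-x^*&-q\\0&I&x\\0&0&1\end{pmatrix},\qquad 2\operatorname{Re}q=|x|^2,$$
form a group $\mathcal N$. It acts simply transitively on the boundary minus $\infty$. The stabilizer of $\infty$ is $P=\mathcal N\rtimes L$. Let $\pi:P\to L$ be the projection.

For $s\in S$ write $\hat s=u(s)o$. Conjugation by $a_t$ sends $u(x,q)$ to $u(e^tx,e^{2t}q)$. So every boundary point other than $\infty$ and $o$ is uniquely of the form $a_t\hat s$. We use two observations.

**(N) Normalization.** Suppose a $G$-space $X$ maps continuously and equivariantly to the space of triples of distinct boundary points. Let $X_0$ be the preimage of the triples $(\infty,\hat s,o)$. Then $X_0/M\to X/G$ is a homeomorphism.

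Indeed, every triple can be moved to this form by an element that is unique up to $M$. This element can locally be chosen continuously, because $G\to G/L$ has local sections.

**(D) Diagonalization.** The hyperbolic elements with attracting point $\infty$ are exactly the $A\in P$ with $\pi(A)=a_\ell m$ and $\ell>0$. Each is $u\pi(A)u^{-1}$ for a unique $u\in\mathcal N$, which depends continuously on $A$.

Indeed, such a block triangular matrix has a unique eigenline with eigenvalue of modulus $e^{-\ell}$. This line is null and varies continuously. Write it as $uo$. Then $u^{-1}Au$ lies in $L$, and so equals $\pi(A)$. The converse is immediate.

Put $T(s)=u(s)J$. It sends $(\infty,o)$ to $(\hat s,\infty)$. For $l\in L$ we have
$$T(s)\,l\,T(s')^{-1}\in P,\qquad \pi\big(T(s)\,l\,T(s')^{-1}\big)=JlJ.\tag{1}$$
Let $s=(x,q)\in S$ and $U=I-x\bar qx^*$. From $|x|^2=q+\bar q$ and $|q|=1$ we get $Ux=-x\bar q^{\,2}$. Direct multiplication then gives
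$$T(s)T(\sigma s)=\begin{pmatrix}0&0&-q\\0&U&x\\-q&-\bar qx^*&1\end{pmatrix},\qquad T(s)T(\sigma s)T(\sigma^2s)=\mu(s).\tag{2}$$
In particular $\mu(s)\in M$, and $T(s)T(\sigma s)$ sends $(\infty,o)$ to $(o,\hat s)$.

All the constructions below are continuous and $M$-equivariant. We write $A^+$ and $A^-$ for the attracting and repelling fixed points of $A$.

### 5.2. Pairs

Normalize $(A_1^+,A_1^-,A_2^+)=(\infty,\hat s,o)$. Then $A_2^-=a_t\widehat{s'}$ with $(t,s')\ne(0,s)$. Put $f=a_tT(s')T(\sigma s')$. The pairs with these fixed points are exactly
$$A_1=u(s)a_{\ell_1}m_1u(s)^{-1},\qquad A_2=fa_{\ell_2}m_2f^{-1},$$
with $\ell_i>0$ and $m_i\in M$ uniquely determined. By (N), this proves (a).

### 5.3. Pairs of pants

Normalize $(A_1^+,A_2^+,A_3^+)=(\infty,\hat s,o)$. The point $A_1\hat s=A_3^{-1}\hat s$ differs from $\infty$ and $o$. Write it as $a_t\widehat{s'}$. Define
$$f_1=1,\quad f_2=T(s),\quad f_3=f_2T(\sigma s),\qquad f_2'=a_tT(s'),\quad f_3'=f_2'T(\sigma s').$$
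Then $f_i\infty=A_i^+$. The elements $A_1f_2$ and $f_2'$ agree on $\infty$ and $o$, and so do $A_3^{-1}f_3$ and $f_3'$. Hence there are unique $k,h\in L$ with
$$A_1=f_2'kf_2^{-1},\qquad A_3^{-1}=f_3'hf_3^{-1},\qquad A_2=A_1^{-1}A_3^{-1}.\tag{3}$$

Conversely, take arbitrary $s,s',t,k,h$ and define the $A_i$ by (3). Using (2), we find
$$\begin{aligned}
A_1&=a_tT(s')\,k\,T(s)^{-1},\\
f_2^{-1}A_2f_2&=k^{-1}T(\sigma s')\,h\,T(\sigma s)^{-1},\\
f_3^{-1}A_3^{-1}f_3&=T(\sigma^2s)\,\mu(s)^{-1}a_t\mu(s')\,T(\sigma^2s')^{-1}h.
\end{aligned}$$
By (1), each $f_i^{-1}A_if_i$ lies in $P$. Write $\pi(f_i^{-1}A_if_i)=a_{\ell_i}m_i$. Also write $k=a_bk_0$ and $h=a_ch_0$, with $k_0,h_0\in M$. Then (1) gives
$$\ell_1=t-b,\qquad\ell_2=-b-c,\qquad\ell_3=t-c,$$
$$m_1=k_0,\qquad m_2=k_0^{-1}h_0,\qquad m_3=h_0^{-1}\mu(s')^{-1}\mu(s).$$

The first line is an invertible linear system, with $t=(\ell_1-\ell_2+\ell_3)/2$. The second line identifies the pairs $(k_0,h_0)$ with the solutions of $\mu(s')m_1m_2m_3=\mu(s)$. By (D), the triple (3) is admissible with attracting points $(\infty,\hat s,o)$ exactly when all $\ell_i>0$. It satisfies $A_1\hat s=a_t\widehat{s'}$, so the two constructions are inverse to each other. Now (N) gives the homeomorphism in (b).

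For the symmetry, note that conjugation by $f_2^{-1}$ normalizes $(A_2,A_3,A_1)$, with $s$ replaced by $\sigma s$. By (2), the elements $f_1,f_2,f_3$ are replaced by $f_2,f_3,\mu(s)$. This gives the stated $\ell_i$ and $m_i$. The new fourth point is
$$f_2^{-1}A_2o=f_2^{-1}A_1^{-1}o=k^{-1}(f_2')^{-1}o=k^{-1}\widehat{\sigma s'}.$$
Its $S$-coordinate is $m_1^{-1}\sigma s'$. This completes the proof of (b).

In particular, the space of admissible triples with prescribed boundary conjugacy classes is compact (compare [FW]). Up to homeomorphism, it does not depend on the three translation lengths.

### 5.4. Closed surfaces

Remove a small open disc from each of the $2g-2$ pairs of pants, obtaining a surface $\Sigma^\circ$. In the pair of pants $v$, put a base point on the boundary loop $\partial_v$ of the disc. Join it by disjoint arcs to marked points on the three boundary curves, using the same marked point on both sides of each curve. This gives positively oriented loops $c_{v1},c_{v2},c_{v3}$.

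For a decomposition curve $e$ with sides $(v,i)$ and $(v',i')$, the two arcs form a path $\delta_e$. By van Kampen's theorem, these loops and paths generate the fundamental groupoid $\mathcal G$ of $\Sigma^\circ$ on the chosen base points. The relations are
$$\partial_vc_{v1}c_{v2}c_{v3}=1,\qquad \delta_ec_{v'i'}\delta_e^{-1}=c_{vi}^{-1}.\tag{4}$$
Setting every $\partial_v=1$ gives the fundamental groupoid of $\Sigma_g$.

Thus a conjugacy class of admissible representations consists of admissible triples $(A_{vi})$ and elements $R_e\in G$ satisfying $R_eA_{v'i'}R_e^{-1}=A_{vi}^{-1}$, taken modulo $G^{2g-2}$. Normalize each triple as in §5.3. By (N), this reduces the acting group to $M^{2g-2}$.

By (D), there are unique elements $g_{vi}\in f_{vi}\mathcal N$, depending continuously on the data, such that
$$A_{vi}=g_{vi}\,a_{\ell_{vi}}m_{vi}\,g_{vi}^{-1}.$$
The gluing relation says that $g_{vi}^{-1}R_eg_{v'i'}$ conjugates $a_{\ell_{v'i'}}m_{v'i'}$ to $a_{-\ell_{vi}}m_{vi}^{-1}$. Such an element exchanges $\infty$ and $o$. So it is uniquely of the form $Ja_{\tau_e}k_e$, with $\tau_e\in\mathbb R$ and $k_e\in M$. The relation is then equivalent to
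$$\ell_{vi}=\ell_{v'i'},\qquad k_em_{v'i'}k_e^{-1}=m_{vi}^{-1}.$$

Each curve therefore contributes one free length and one free twist $\tau_e$, both invariant under $M^{2g-2}$. These form the factor $\mathbb R_{>0}^{3g-3}\times\mathbb R^{3g-3}$.

By (4), the remaining data are points $s_v,s_v'\in S$ and a homomorphism $\phi:\mathcal G\to M$, given by $\phi(c_{vi})=m_{vi}$ and $\phi(\delta_e)=k_e$. They are subject only to
$$\phi(\partial_v)=\mu(s_v)^{-1}\mu(s_v').$$

The surface $\Sigma^\circ$ has genus $g$ and $2g-2$ boundary circles. So $\mathcal G$ has a second standard presentation. Its generators are $2g$ handle loops $\beta_i,\beta_i'$, the loops $\partial_v$, and paths $\zeta_v$ from the first base point to the others, with $\zeta_1$ trivial. Its single relation is
$$\prod_i[\beta_i,\beta_i']\prod_v\zeta_v\partial_v\zeta_v^{-1}=1.$$
Use the action of $M^{2g-2}$ to make every $\phi(\zeta_v)=1$. Only the diagonal copy of $M$ remains. With $b_i=\phi(\beta_i)$ and $c_i=\phi(\beta_i')$, the only equation is
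$$\prod_i[b_i,c_i]\prod_v\mu(s_v)^{-1}\mu(s_v')=1.$$
Finally, $(x,q)\mapsto(x,\bar q)$ is an $M$-equivariant involution of $S$ that replaces $\mu$ by $\mu^{-1}$. Applying it to each $s_v$ identifies the remaining factor with $K_g$. This proves (c). ∎
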